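\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\n}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Porous medium equation with a gradient term]{A short proof of existence for the porous medium equation with a gradient term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the existence theorem of Abdellaoui, Peral and Walias for
$$(P)\qquad
\left\{\begin{array}{rcll}
u_t-\Delta u^m&=&|\n u|^q+f,\quad u\ge0&\text{ in }\Om_T=\Om\times(0,T),\\
u&=&0&\text{ on }\partial\Om\times(0,T),\\
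u(\cdot,0)&=&u_0&\text{ in }\Om,
\end{array}\right.
$$
where $m>1$ and $1<q\le2$. One inequality between two classical approximate solutions yields the strong convergence of the gradients in all cases. The proof also shows that integrable data suffice whenever $q<m$. For $m<1$ it gives existence above an explicit threshold for the summability of $f$, and we show that existence fails below that threshold.
\end{abstract}
\maketitle

\section{Introduction}
This note concerns the problem
\begin{equation}\label{P}
\left\{\begin{array}{rcll}
u_t-\Delta u^m&=&|\n u|^q+f,\quad u\ge0&\text{ in }\Om_T=\Om\times(0,T),\\
u&=&0&\text{ on }\partial\Om\times(0,T),\\
u(\cdot,0)&=&u_0&\text{ in }\Om.
\end{array}\right.
\end{equation}
Throughout, $\Om\subset\R^N$ is a smooth bounded domain, $m>0$, $1<q\le2$, and $f$, $u_0$ are nonnegative and integrable.

For the equation without gradient term see \cite{V}. Quadratic gradient terms were treated in \cite{BMP} and \cite{DGLS}, and in \cite{GM} for diffusion of porous medium type and bounded data. The general existence theorem for $m>1$ is due to Abdellaoui, Peral and Walias \cite[Theorems 3.1 and 3.3]{APW}. They first develop a theory of elliptic-parabolic equations with measure data, which gives the almost everywhere convergence of the gradients. They then improve this to strong convergence by arguments that depend on $m$ and $q$. The first stage, and the second when $q=2$, rely on the time regularization of Landes (see \cite{LM}). That device is the usual tool for such questions, even for the heat equation \cite{Po,Fu}; a kinetic alternative is given in \cite{PV}.

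Our starting point is the following observation. If $u_n$, $u_j$ are two smooth solutions and $F$ is a suitable function of two variables, the evolution of $F(u_n,u_j)$ bounds the sum of their energies by a term which is {\it bilinear} in $\n u_n$ and $\n u_j$. Weak convergence is enough to pass to the limit in such a term, one index at a time. Hence the energies converge. The proof thus has three parts.
\begin{enumerate}
\item We smooth the data and lift them by $1/n$. The equation is unchanged and its solutions are classical.
\item The observation above gives the strong convergence of the gradients, with no distinction of cases.
\item Two energy estimates, one for $q<m$ and one for $q\ge m$, control the large values of the solutions.
\end{enumerate}
No measure data, time regularization or preliminary pointwise convergence of the gradients is needed. The only tools quoted for $m>1$ are classical solvability, the Aubin--Simon lemma and the Gagliardo--Nirenberg inequality.

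Several ingredients are borrowed. Comparing two approximate solutions with each other is the method of Blanchard and Murat \cite{B,BM} for problems with $L^1$ data; see also \cite{BMP}. Exponential test functions come from \cite{BMP,DGLS}, and Subsection \ref{s:exp} is a version of the estimate in \cite{DGLS,APW}. The negative power in Lemma \ref{zero} is used in \cite{APW}, the interpolation in Subsection \ref{s:L1} is that of \cite{BG}, and the lifting of the data is standard \cite{V}. What we add is the function $F$ in \eqref{F}, a kind of relative entropy which handles the gradient term and the degeneracy together, its use with the iterated weak limit, and the $L^1$ estimate in the whole range $q<m$.

Section 2 contains the compactness argument. Section 3 proves the main result, Theorem \ref{main}, which includes Theorems 3.1 and 3.3 of \cite{APW}. Section 4 is a complement on fast diffusion. There the existence statement \cite[Theorem 4.1]{APW}, with $f\in L^r(0,T;L^s(\Om))$, needs a correction: we prove it for $s>N(2-m-1/q)$ and disprove it for $s<N(2-m-1/q)$. We do not decide the case of equality, and we do not discuss the results of \cite{APW} on measure data and extinction.

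\section{A compactness result for the approximate problems}
We put $a(\xi)=m\xi^{m-1}$ and $\omega_T=\omega\times(0,T)$. Unless otherwise indicated, $\int$ and $\|\cdot\|_p$ refer to $\Om$, and $\iint$ to $\Om_T$. The positive constants $c$, $C$ never depend on $n$.

\begin{Definition}\label{def}
A nonnegative $u\in L^\infty(0,T;L^1(\Om))$ is a {\it distributional solution} of \eqref{P} if $u^m\in L^1(\Om_T)$, $\n u\in L^q(\omega_T)$ for all $\omega\Subset\Om$, $(u-k)_+\in L^q(0,T;W^{1,q}_0(\Om))$ for all $k>0$, and
\begin{equation}\label{weak}
-\iint(u\varphi_t+u^m\Delta\varphi)=\iint(|\n u|^q+f)\varphi+\int u_0\,\varphi(\cdot,0)
\quad\text{for all }\varphi\in C_c^\infty(\Om\times[0,T)).
\end{equation}
\end{Definition}
The condition on $(u-k)_+$ expresses the boundary condition; see also Remark \ref{bdry}.

\subsection{The approximate problems}
Cut off $f$ and $u_0$ near the boundary of their domains and mollify. This gives nonnegative $f_n\in C_c^\infty(\Om_T)$ and $\tilde u_{0n}\in C_c^\infty(\Om)$ which converge to $f$ and $u_0$ in $L^1$. By Jensen's inequality, the procedure increases neither the norms of $f$ in $L^r(0,T;L^s(\Om))$ nor $\int\Phi(u_0)$ for $\Phi$ convex and increasing. Let $u_{0n}=\tilde u_{0n}+1/n$ and consider
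\begin{equation}\label{Pn}
\left\{\begin{array}{rcll}
\partial_tu_n-\operatorname{div}(a(u_n)\n u_n)&=&|\n u_n|^q+f_n&\text{ in }\Om_T,\\
u_n&=&1/n&\text{ on }\partial\Om\times(0,T),\\
u_n(\cdot,0)&=&u_{0n}&\text{ in }\Om.
\end{array}\right.
\end{equation}
By \cite[Chapter V, Theorem 6.1]{LSU}, such a problem has a solution in $C^{2,1}(\overline{\Om_T})$ when the diffusion coefficient is smooth and lies between two positive constants, the gradient term is $C^1$ with at most quadratic growth, and the data are smooth and compatible. Apply this with a coefficient equal to $a$ on $[1/n,\,\max u_{0n}+T\max f_n]$. The maximum principle keeps the solution $u_n$ in that interval, so $u_n$ solves \eqref{Pn}.

If $g$ is continuous and piecewise $C^1$, $g(1/n)=0$, and $G(\xi)=\int_{1/n}^\xi g$, then
\begin{equation}\label{energy}
\frac d{dt}\int G(u_n)+\int(ag')(u_n)|\n u_n|^2=\int g(u_n)(|\n u_n|^q+f_n).
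\end{equation}
Small values of $u_n$ are controlled by the sign of the right-hand side of the equation.

\begin{Lemma}\label{zero}
Let $\nu=\frac12\min\{1,m\}$. If $\sup_t\int u_n+\iint u_n^m\le C$, then for every $\omega\Subset\Om$,
$$
\iint_{\omega_T}\Big(a(u_n)u_n^{-1-\nu}|\n u_n|^2+u_n^{-\nu}|\n u_n|^q\Big)\le C_\omega .
$$
\end{Lemma}
\begin{proof}
Take $0\le\psi\in C_c^\infty(\Om)$ equal to $1$ on $\omega$. Testing \eqref{Pn} with $u_n^{-\nu}\psi$ gives
\[
\iint\Big(\nu a(u_n)u_n^{-1-\nu}|\n u_n|^2+u_n^{-\nu}|\n u_n|^q\Big)\psi
\le\frac1{1-\nu}\int u_n(T)^{1-\nu}\psi+\frac m{m-\nu}\iint u_n^{m-\nu}|\Delta\psi|.\qedhere
\]
\end{proof}

\subsection{Strong convergence of the gradients}

\begin{Theorem}\label{comp}
Let $m>0$ and suppose that:
\begin{enumerate}
\item[(H1)] $\{u_n\}$ is bounded in $L^\infty(0,T;L^1(\Om))$ and in $L^\mu(\Om_T)$ for some $\mu>\max\{1,m\}$;
\item[(H2)] $\limsup_n\iint_{\{u_n>k\}}|\n u_n|^q$ is finite for every $k>0$ and tends to $0$ as $k\to\infty$;
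\item[(H3)] there is a positive increasing $E\in C^1(0,\infty)$ such that
\begin{gather}
z^q\le\frac{aE'}{E}(\xi)\,z^2+C(1+\xi^q)\quad\text{for all }\xi>0,\ z\ge0,\label{struct}\\
\e(M):=\limsup_n\frac1M\iint_{\{M<u_n<2M\}}(aE)(u_n)|\n u_n|^2\to0\quad\text{as }M\to\infty.\label{tail}
\end{gather}
\end{enumerate}
Then, along a subsequence, $u_n\to u$ in $L^1(\Om_T)$ and $\n u_n\to\n u$ in $L^q(\omega_T)$ for all $\omega\Subset\Om$, and $u$ is a distributional solution of \eqref{P}.
\end{Theorem}

\begin{proof}
{\sc Step 1. Weak limits.} By Lemma \ref{zero} and (H2), $\n u_n$ is bounded in each $L^q(\omega_T)$. So for every ball $B\Subset\Om$, $u_n$ is bounded in $L^1(0,T;W^{1,1}(B))$ and, by the equation, $\partial_tu_n$ is bounded in $L^1(0,T;H^{-N-2}(B))$. These two bounds imply relative compactness in $L^1(B\times(0,T))$ \cite[Corollary 4]{S}. Along a subsequence $u_n\to u$ a.e., and by (H1) $u_n\to u$ and $u_n^m\to u^m$ in $L^1(\Om_T)$. By Fatou's lemma, weak compactness and (H2), $u$ belongs to the spaces in Definition \ref{def}. Moreover,
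\begin{equation}\label{wk}
\chi(u_n)\n u_n\rightharpoonup\chi(u)\n u\quad\text{in }L^2(\omega_T),\quad\text{for every }\chi\in C_c(0,\infty).
\end{equation}
Indeed, the left-hand side is bounded in $L^2(\omega_T)$ by Lemma \ref{zero}, and it is the gradient of $\int_0^{u_n}\chi$.

\smallskip
{\sc Step 2. A function of two variables.} Let $\zeta$ be smooth and nonincreasing, with $\zeta=1$ on $[0,1]$, $\zeta=0$ on $[2,\infty)$ and $|\zeta'|\le2$. For $0<\delta<1<M$ put
$$
h(\xi)=E(\xi)\zeta(\xi/M),\qquad b(\xi)=e^{-\xi}\big(1-\zeta(\xi/\delta)\big),\qquad w=ahb .
$$
Thus $\int_0^\infty b\le1$, and $h$ is bounded and integrable. Below, $C_M$ does not depend on $\delta$. Define
\begin{equation}\label{F}
F(\xi,\eta)=F(\eta,\xi)=\int_\eta^\xi h(y)\Big(\int_\eta^yb\Big)dy\qquad\text{for }\xi\ge\eta>0 .
\end{equation}
Its partial derivatives are
$$
\begin{array}{llll}
F_1=h(\xi)\int_\eta^\xi b,\quad&F_{11}=(hb)(\xi)+h'(\xi)\int_\eta^\xi b,\quad&F_{12}=-h(\xi)b(\eta)\quad&\text{if }\xi\ge\eta,\\[5pt]
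F_1=-b(\xi)\int_\xi^\eta h,\quad&F_{11}=(hb)(\xi)-b'(\xi)\int_\xi^\eta h,\quad&F_{12}=-h(\eta)b(\xi)\quad&\text{if }\xi\le\eta.
\end{array}
$$
They agree on the diagonal, so $F$ is $C^2$. Also $0\le F\le C_M|\xi-\eta|$ and $|F_1|\le C_M\min\{1,|\xi-\eta|\}$. The function $F_1$ vanishes unless $\xi\in[\delta,2M]$, and $F_{12}$ is supported in $[\delta,2M]^2$. We claim that for all $\xi,\eta>0$ and $z\ge0$,
\begin{equation}\label{point}
a(\xi)F_{11}z^2-F_1z^q\ge\big(w(\xi)-R(\xi)\big)z^2-C_M|F_1|,
\qquad R=\frac2MaE\one_{(M,2M)}+\frac{C_M}\delta a\one_{(\delta,2\delta)} .
\end{equation}
If $\xi\ge\eta$, the left-hand side equals $wz^2+(ah'z^2-hz^q)\int_\eta^\xi b$, and \eqref{struct} gives
$$
ah'z^2-hz^q\ge-\frac2MaE\one_{(M,2M)}z^2-C\big(1+(2M)^q\big)h .
$$
If $\xi\le\eta$, then $-F_1z^q\ge0$ and $b'\le\frac2\delta\one_{(\delta,2\delta)}$. This proves \eqref{point}.

\smallskip
{\sc Step 3. Comparison of two solutions.} Fix $0\le\psi\in C_c^\infty(\Om)$ and set
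$$
I_n=\iint\psi\,w(u_n)|\n u_n|^2,\qquad I=\iint\psi\,w(u)|\n u|^2,\qquad R_n=\iint\psi\,R(u_n)|\n u_n|^2 .
$$
By \eqref{tail} and Lemma \ref{zero}, $\limsup R_n\le C\e(M)+C_M\delta^\nu$. Test the equation of $u_n$ with $F_1(u_n,u_j)\psi$ and use \eqref{point}. With the derivatives of $F$ evaluated at $(u_n,u_j)$, we get
\begin{multline*}
\iint\psi F_1\partial_tu_n+I_n\le-\iint\psi\,a(u_n)F_{12}\n u_n\cdot\n u_j+R_n\\
+\iint|F_1|\Big((C_M+f_n)\psi+a(u_n)|\n u_n||\n\psi|\Big).
\end{multline*}
The last integral tends to $0$ as $n,j\to\infty$. Indeed, $F_1(u_n,u_j)$ is bounded and tends to $0$ in measure, $f_n$ converges in $L^1$, and $a(u_n)|\n u_n||\n\psi|\one_{\{\delta\le u_n\le2M\}}$ is bounded in $L^2$.

Add the same inequality with $n$ and $j$ exchanged. By the symmetry of $F$, the time terms add up to
$$
\iint\psi\,\partial_t\big[F(u_n,u_j)\big]\ge-C_M\|u_{0n}-u_{0j}\|_1=o(1).
$$
Therefore, with $K(\xi,\eta)=-(a(\xi)+a(\eta))F_{12}(\xi,\eta)$,
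\begin{equation}\label{key}
I_n+I_j\le\iint\psi K(u_n,u_j)\n u_n\cdot\n u_j+R_n+R_j+o(1)\qquad\text{as }n,j\to\infty .
\end{equation}
The function $K$ is continuous, supported in $[\delta,2M]^2$, and $K(\xi,\xi)=2w(\xi)$. Take $\chi_0\in C_c(0,\infty)$ equal to $1$ on $[\delta,2M]$. In the integral we may replace each $\n u_i$ by $X_i=\chi_0(u_i)\n u_i$, which converges weakly to $X=\chi_0(u)\n u$ by \eqref{wk}. By dominated convergence, $\psi K(u_n,u_j)X_n\to\psi K(u_n,u)X_n$ as $j\to\infty$, and $\psi K(u_n,u)X\to\psi K(u,u)X$ as $n\to\infty$, both strongly in $L^2$. Hence
$$
\lim_n\lim_j\iint\psi K(u_n,u_j)X_n\cdot X_j=\lim_n\iint\psi K(u_n,u)X_n\cdot X=2I .
$$
Since $\liminf I_j\ge I$ by \eqref{wk}, inequality \eqref{key} yields
\begin{equation}\label{limsup}
\limsup_nI_n\le I+C\e(M)+C_M\delta^\nu .
\end{equation}

\smallskip
{\sc Step 4. Removal of the cut-offs.} Let $\chi\in C_c(0,\infty)$, and fix $c>0$ with $c\chi(\xi)^2\le(aE)(\xi)e^{-\xi}$. For $M$ large and $\delta$ small we have $w\ge c\chi^2$. By \eqref{wk} for $(w-c\chi^2)^{1/2}$, the part of $I_n$ with weight $w-c\chi^2$ is lower semicontinuous. Subtracting it from \eqref{limsup} leaves
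$$
c\limsup_n\iint\psi|\chi(u_n)\n u_n|^2\le c\iint\psi|\chi(u)\n u|^2+C\e(M)+C_M\delta^\nu .
$$
Let $\delta\to0$ and then $M\to\infty$. It follows that the convergence in \eqref{wk} is strong.

Finally, take $0\le\chi\le1$ with $\chi=1$ on $[1/k,k]$. By Lemma \ref{zero},
$$
\limsup_n\iint_{\omega_T}\big|(1-\chi(u_n))\n u_n\big|^q\le C_\omega k^{-\nu}+\limsup_n\iint_{\{u_n>k\}}|\n u_n|^q,
$$
which tends to $0$ as $k\to\infty$ by (H2). As $q\le2$, $\n u_n$ is therefore a Cauchy sequence in $L^q(\omega_T)$. Every term in the weak form of \eqref{Pn} now converges, and we obtain \eqref{weak}.
\end{proof}

\begin{Remark}\label{bdry}
If $m<2$, then also $u\in L^q(0,T;W_0^{1,q}(\Om))$. To see this, put $\gamma(\xi)=\int_0^{\min\{\xi,1\}}2/a$ and use the bounded function $g=e^{\gamma}-e^{\gamma(1/n)}$ in \eqref{energy}. Since $ag'=2e^\gamma$ on $(0,1)$ and $z^q\le1+z^2$, (H2) gives $\iint_{\{u_n<1\}}|\n u_n|^2\le C$.

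Note also that the smoothness of $\partial\Om$ is inessential. One may solve \eqref{Pn} on smooth domains $\Om_n\uparrow\Om$ containing the supports of the smoothed data, and extend $u_n$ by $1/n$.
\end{Remark}

\section{Existence in the porous medium case}
We call $(r,s)$ {\it admissible} if $1<r<\infty$, $s\ge1$ and $\frac1r+\frac N{2s}=1$. In particular $s>N/2$.

\begin{Theorem}\label{main}
Let $m>1$ and $1<q\le2$. Assume that either
\begin{enumerate}
\item $q<m$, $u_0\in L^1(\Om)$ and $f\in L^1(\Om_T)$; or
\item $q\ge m$, $e^{\alpha u_0}\in L^1(\Om)$ for some $\alpha>0$, and $f\in L^r(0,T;L^s(\Om))$ with $(r,s)$ admissible.
\end{enumerate}
Then \eqref{P} has a distributional solution $u$, and $\n u^m\in L^\sigma(\omega_T)$ for all $\omega\Subset\Om$ and $1\le\sigma<1+\frac1{Nm+1}$.
\end{Theorem}

Case (1) contains \cite[Theorem 3.3]{APW}, where $m>2$. It also contains parts (1) and (2a) of \cite[Theorem 3.1]{APW}, where $m\le2$ and the data are more summable. Indeed, the condition $q'(m-1)>2$ of part (1) forces $q<m$, because $q\ge m$ gives $q'(m-1)\le m\le2$. Case (2) is the remaining part (2b).

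We use the Gagliardo--Nirenberg inequality \cite{N}: for $V\in W_0^{1,2}(\Om)$, $0<\ell\le2<\mu\le\infty$ and $0<\vartheta<1$,
\begin{equation}\label{GN}
\|V\|_\mu\le C\|\n V\|_2^\vartheta\|V\|_\ell^{1-\vartheta}\quad\text{if }\ \frac1\mu=\vartheta\Big(\frac12-\frac1N\Big)+\frac{1-\vartheta}\ell .
\end{equation}
(The case $\ell<1$ follows from $\ell=1$ by H\"older's inequality.)

To prove Theorem \ref{main} it is enough to verify (H1)--(H3) and to bound $\n u_n^m\one_{\{u_n>1\}}$ in $L^\sigma(\Om_T)$, since Lemma \ref{zero} bounds $\n u_n^m\one_{\{u_n\le1\}}$ in $L^2(\omega_T)$. In both cases we choose $E$ and apply \eqref{energy} with
$$
g=(E-E(k))_+,\qquad k>0,\quad n>1/k .
$$
Constants may depend on $k$.

\subsection{The case $q<m$: integrable data}\label{s:L1}
Considering $z\ge\xi$ and $z\le\xi$ separately, we see that
\begin{equation}\label{young}
z^q\le\xi^{q-2}z^2+\xi^q .
\end{equation}
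Fix $p\in(q,m)$ and let
$$
E(\xi)=\exp\Big(-\int_\xi^\infty\frac{y^{q-2}+y^{p-2}}{a(y)}\,dy\Big).
$$
The integral converges because $p<m$. We have $0<E<1$ and $aE'=(\xi^{q-2}+\xi^{p-2})E$, so \eqref{struct} holds. By \eqref{energy} and \eqref{young},
$$
\frac d{dt}\int G(u_n)+E(k)\int_{\{u_n>k\}}u_n^{p-2}|\n u_n|^2\le\int(u_n^q+f_n).
$$
The second term is a multiple of $\int|\n V_n|^2$, where $V_n=(u_n^{p/2}-k^{p/2})_+$. Since $q<p$, we have $u_n^q\le\epsilon V_n^2+C_\epsilon$ for every $\epsilon>0$, so Poincar\'e's inequality absorbs $\int u_n^q$. As $c\xi-C\le G(\xi)\le\xi$, we obtain
\begin{equation}\label{est1}
\sup_t\int u_n+\iint_{\{u_n>k\}}u_n^{p-2}|\n u_n|^2\le C .
\end{equation}
Now \eqref{GN} with $\ell=2/p$, $\mu=2+2\ell/N$ and $\vartheta=2/\mu$ gives $\int V_n^\mu\le C(\int u_n)^{2/N}\int|\n V_n|^2$. Hence $u_n$ is bounded in $L^{p+2/N}(\Om_T)$. Taking $p$ close to $m$ proves (H1).

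By \eqref{young}, $|\n u_n|^q\le u_n^{q-p}(u_n^{p-2}|\n u_n|^2+u_n^p)$. So $\iint_{\{u_n>k\}}|\n u_n|^q$ is bounded for each $k$, and \eqref{est1} with $k=1$ gives $\iint_{\{u_n>M\}}|\n u_n|^q\le CM^{q-p}$ for $M\ge1$. This is (H2).

Next, \eqref{energy} with $g(\xi)=\min\{1,(\xi/M-1)_+\}$ gives
$$
\frac1M\iint_{\{M<u_n<2M\}}a(u_n)|\n u_n|^2\le\iint_{\{u_n>M\}}(|\n u_n|^q+f_n)+\int_{\{u_{0n}>M\}}u_{0n}.
$$
The sets on the right have measure at most $C/M$, and $f_n$, $u_{0n}$ converge in $L^1$. Together with (H2) and $E<1$, this proves \eqref{tail}.

Finally, Young's inequality gives
$$
|\n u_n^m|^\sigma\le C\big(u_n^{p-2}|\n u_n|^2+u_n^{(2m-p)\sigma/(2-\sigma)}\big).
$$
The condition on $\sigma$ says that $m\sigma/(2-\sigma)<m+2/N$. Thus the last exponent is less than $p+2/N$ for $p$ close to $m$, and the required $L^\sigma$ bound follows from \eqref{est1}. This proves case (1).

\subsection{The case $q\ge m$}\label{s:exp}
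For $(r,s)$ admissible, \eqref{GN} gives $\|W\|_{2s'}^2\le C\|\n W\|_2^{2/r'}\|W\|_2^{2/r}$. By the inequalities of H\"older and Young, for $\phi\ge0$ and $W\in W_0^{1,2}(\Om)$,
\begin{equation}\label{form}
\int\phi W^2\le\epsilon\int|\n W|^2+C_\epsilon\|\phi\|_s^r\int W^2 .
\end{equation}
Let
$$
E(\xi)=\exp\Big(\frac\alpha2\xi+\int_1^\xi\frac{dy}{a(y)}\Big),\qquad W=\big(\sqrt E-\sqrt{E(k)}\big)_+ .
$$
Then $aE'=(1+\frac\alpha2a)E$. Since $z^q\le z^2+1$, condition \eqref{struct} holds and \eqref{energy} gives
$$
\frac d{dt}\int G(u_n)+\frac\alpha2\int_{\{u_n>k\}}(aE)(u_n)|\n u_n|^2\le\int(1+f_n)g(u_n).
$$
On $[k,\infty)$ we have $a\ge a(k)$, and $E'/E$ is bounded. Therefore
$$
(W')^2\le CaE,\qquad g\le C(1+W^2),\qquad (W^2)'\le Cg,
$$
and the last inequality gives $W^2\le CG$. Using \eqref{form} with $\phi=1+f_n$, we find
$$
\frac d{dt}\int G(u_n)+\frac\alpha4\int_{\{u_n>k\}}(aE)(u_n)|\n u_n|^2\le C\|1+f_n\|_s^r\int G(u_n)+C\|1+f_n\|_1 .
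$$
As $m>1$, we have $\int_1^\xi1/a=o(\xi)$ at infinity. So $G(\xi)\le Ce^{\alpha\xi}$, and $\int G(u_{0n})$ is bounded. By Gronwall's lemma,
\begin{equation}\label{est2}
\sup_t\int G(u_n)+\iint_{\{u_n>k\}}(aE)(u_n)|\n u_n|^2\le C .
\end{equation}
This gives (H1), since $G$ grows exponentially, and the finiteness in (H2). With $k=1$ it gives, for $M\ge1$,
$$
\iint_{\{u_n>M\}}|\n u_n|^q\le\iint_{\{u_n>M\}}(1+|\n u_n|^2)\le\frac CM+\frac C{(aE)(M)},\qquad\e(M)\le\frac CM .
$$
So (H2) and (H3) hold. Lastly $a^2\le CaE$ on $[1,\infty)$, so $\n u_n^m\one_{\{u_n>1\}}$ is bounded in $L^2(\Om_T)$. The proof of Theorem \ref{main} is complete.\qed

\section{The fast diffusion case}
Theorem \ref{comp} also applies when $m<1$. Now, however, the diffusion is weak where $u$ is large, and this restricts the source.

\begin{Theorem}\label{fast}
Let $N\ge2$, $0<m<1$, $1<q\le2$, let $(r,s)$ be admissible, and put $s_*=N(2-m-1/q)$.
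\begin{enumerate}
\item Let $s>s_*$, $f\in L^r(0,T;L^s(\Om))$ and $e^{\alpha u_0^{2-m}}\in L^1(\Om)$, where $\alpha>0$ if $q<2$ and $\alpha m(2-m)>1$ if $q=2$. Then \eqref{P} has a distributional solution.
\item Let $s<s_*$ and $\overline{B_1(0)}\subset\Om$. Then there is a time-independent $0\le f\in L^s(\Om)$ such that \eqref{P} with $u_0=2$ has no distributional solution.
\end{enumerate}
\end{Theorem}

\begin{proof}[Proof of (1)]
If $q=2$, let $\gamma=0$. If $q<2$, take $\gamma>0$ slightly smaller than $\min\{2-2m,\,2/q-1\}$. Since $s>\max\{s_*,N/2\}$, the numbers $\kappa=2-m-\gamma$ and $d=1+\kappa-m$ satisfy $1<d<2s/N$. Fix $0<\beta_0<\beta_1<\beta<\alpha$, with $m\kappa\beta_0\ge1$ if $q=2$. Then
\begin{equation}\label{young2}
z^q\le m\kappa\beta_0\,\xi^{-\gamma}z^2+C\xi^\theta
\end{equation}
with $\theta=0$ if $q=2$, and with $\theta=\gamma q/(2-q)<1$ otherwise, by Young's inequality. So $E(\xi)=e^{\beta_0\xi^\kappa}$ satisfies \eqref{struct}.

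Put $H(t)=\epsilon(1+\|f_n(t)\|_s^r)$, $\tau(t)=\exp(-\int_0^tH)$ and $v=\tau u_n$. Here $\epsilon>0$ is independent of $n$ and so small that $\tau\ge\frac12$ and $\beta\tau^\kappa\ge\beta_1$. Let $g$, $G$, $W$ be the continuous functions which vanish on $[0,k]$ and satisfy
$$
G'=g=e^{\beta\xi^\kappa}-e^{\beta k^\kappa},\qquad W'=\xi^{-\gamma/2}e^{\beta\xi^\kappa/2}\qquad\text{for }\xi>k .
$$
For $n>1/k$, test \eqref{Pn} with $\tau g(v)$ and use \eqref{young2}. This gives
$$
\frac d{dt}\int G(v)+H\int vg(v)+c\int|\n W(v)|^2\le\int(Cv^\theta+f_n)g(v).
$$
By l'H\^opital's rule, $W^2$ and $G$ are comparable at infinity to $\xi^{m-\kappa}g$ and $\xi^{1-\kappa}g$ respectively. Hence $g\le C(1+\xi^{d-1}W^2)$ and $W^2\le C(1+G)$. Since $\theta<1$ and $H\ge\epsilon$, the term $Cv^\theta g(v)$ is at most $\frac12Hvg(v)$ plus a constant. Distinguishing $f_n\le\frac12Hv$ from $v<2f_n/H$, we also get
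$$
f_ng(v)\le\tfrac12Hvg(v)+Cf_n+C\phi W(v)^2,\qquad\phi=H^{1-d}f_n^d .
$$
The pair $(\tilde r,s/d)$ with $1/\tilde r=1-d+d/r$ is admissible, and $\|\phi\|_{s/d}^{\tilde r}\le CH$. So \eqref{form} yields
$$
\frac d{dt}\int G(v)+\frac c2\int|\n W(v)|^2\le CH\Big(1+\int G(v)\Big)+C\|1+f_n\|_1 .
$$
Now $\int G(u_{0n})$ is bounded, because $\beta<\alpha$ and $\kappa\le2-m$. By Gronwall's lemma,
$$
\sup_t\int G(u_n/2)+\iint_{\{u_n>2k\}}u_n^{-\gamma}e^{\beta_1u_n^\kappa}|\n u_n|^2\le C .
$$
Since $\beta_1>\beta_0$, the last weight tends to infinity and dominates $aE$ at infinity. Thus (H1)--(H3) follow as they did from \eqref{est2}, and Theorem \ref{comp} applies.
\end{proof}

\begin{proof}[Proof of (2)]
Choose $N/s_*<\theta<N/s$ and let $f=A|x|^{-\theta}\in L^s(\Om)$, with $A$ to be fixed. Since $\theta<2\le q'$ and $\theta(1-m+1/q')>1$, the number $\gamma=(1-\theta/q')/(1-m)$ lies in $(0,\theta)$. Fix $\ell\ge\max\{1,1/(\theta-\gamma)\}$. For $0<\epsilon<1$ put
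$$
\rho(t)=\max\{\epsilon,|1-2t/T|^\ell\},\qquad\phi_\rho(x)=\rho^{-N}\phi(x/\rho),\qquad\phi(x)=c(1-|x|^2)_+^{2q'},\quad\int\phi=1 .
$$
Then $|\rho'|\le C$ and $|(\rho^{-\gamma})'|\le C\rho^{-\gamma-1/\ell}\le C\rho^{-\theta}$. Here and below, $C$ is independent of $\epsilon$ and $A$.

Suppose that $u$ is a solution, and set $y(t)=\int u\phi_\rho$ and $D(t)^q=\int|\n u|^q\phi_\rho$. We have $\partial_t\phi_\rho=-(\rho'/\rho)\operatorname{div}(x\phi_\rho)$ and $\int\Delta\phi_\rho=0$. By \eqref{weak} and density, $y$ has an absolutely continuous representative with $y(0)=2$ and
$$
y'=D^q+\int f\phi_\rho+\int(u^m-y^m)\Delta\phi_\rho+\frac{\rho'}\rho\int(x\cdot\n u)\phi_\rho .
$$
The Poincar\'e inequality for radially decreasing weights \cite[Corollary 3]{DK} states, after scaling, that $\int|u-y|^q\phi_\rho\le C\rho^qD^q$. Also $|\Delta\phi|\le C\phi^{1/q}$, and $|u^m-y^m|\le y^{m-1}|u-y|$ by concavity. So the third term is at most $Cy^{m-1}D/\rho$ in modulus. Where $y>\rho^{-\gamma}$ we have $y^{m-1}/\rho\le\rho^{-\theta/q'}$, and therefore
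$$
y'\ge D^q+A\rho^{-\theta}-C\rho^{-\theta/q'}D\ge(A-C^{q'})\rho^{-\theta}.
$$
Fix $A$ so large that $(y-\rho^{-\gamma})'\ge\rho^{-\theta}$ a.e. on that set. As $y-\rho^{-\gamma}$ is positive at $t=0$, it stays positive, and $y(t)\ge\int_0^t\rho^{-\theta}$. Let $\epsilon\to0$ along a sequence. For a.e. $t>T/2$, the left-hand side is finite and eventually independent of $\epsilon$. The right-hand side tends to infinity, because $\ell\theta\ge1$. This is a contradiction.
\end{proof}

\begin{Remark}
For example, $N=3$, $m=\frac14$, $q=2$, $(r,s)=(4,2)$, $u_0=2$ and $f=A/|x|$ satisfy the hypotheses of \cite[Theorem 4.1]{APW}, yet there is no solution for large $A$. The proof given there bounds $\int_0^\xi(e^{\alpha y^{2-m}}-1)\,dy$ from below by $c(e^{\alpha\xi^{2-m}/2}-1)^2-C$. For $m<1$ this fails by a factor $\xi^{m-1}$.
\end{Remark}

\end{document}
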